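\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
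\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Eigenvalue Accumulation and Weyl Laws at Poles]{Eigenvalue Accumulation and Weyl Laws at the Poles of Analytic Operator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A56, 47A10, 47B06, 35P20}
\keywords{Operator pencil, perturbation determinant, Weyl law, completeness, Lorentz model}

\begin{abstract}
We prove that the eigenvalues of a Fredholm-valued analytic operator function accumulate at a pole whenever the leading coefficient is a multiple of a non-negative compact operator of finite order larger than $1/2$ and dominates the other singular terms. We also determine their asymptotic distribution. No spectral divisor, no lower bound, and no condition on the kernel of the leading coefficient is needed, and the constant $1/2$ is optimal. For one Lorentz term we prove accumulation, minimality, and completeness up to a finite defect for all parameters except critical damping. In the critical case we find the optimal lower bound for accumulation. As an application, we obtain a Weyl law at every pole of an absorptive photonic crystal in dimension two or higher.
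\end{abstract}

\maketitle

\section{Introduction}
Complex eigenvalues of a non-selfadjoint problem may converge to the essential spectrum, but it is often hard to prove that they do. For Schr\"odinger operators this was achieved by special constructions \cite{Pav67,Bog17}. For dispersive media the question arises at each pole of the material law, and it concerns a rational operator function
\[
 T(\omega)=A+\frac{\gamma}{(\omega-\delta)^k}B+\cdots
\]
with selfadjoint $A$ and $B$. Lossless media were treated in \cite{ELT17}, and a non-selfadjoint quadratic problem in \cite{APT02}. Engstr\"om and Torshage \cite{ET17} proved accumulation at a simple pole, together with completeness and minimality of the root vectors, when the function has a spectral divisor. They obtain the divisor by isolating a component of the numerical range, and for this $A$ has to be sufficiently large. For a single Lorentz term they give explicit lower bounds on $A$.

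A second line of work goes back to Keldysh \cite{Kel71} and does not use factorization. Radzievskii proved completeness up to a finite defect for analytic perturbations of Keldysh pencils \cite{Rad73,Rad82}, and their spectral asymptotics were found by Radzievskii \cite{Rad80} and by Markus and Matsaev \cite{MM82,MM84}. The result closest to ours is due to Bony, Bruneau, and Raikov \cite{BBR14}. They count the eigenvalues near a simple pole with a selfadjoint residue, assuming that the compression of the regular part to the kernel of the residue is invertible. We call such a pole non-degenerate. In these results the function is a small perturbation of an explicit model away from finitely many rays. At a degenerate pole this is no longer true. The problem then contains all finite rank perturbations of the residue, and already a perturbation of rank one can remove the whole spectrum \cite{BY15}. For a medium with several materials, degeneracy depends on the geometry and cannot be read off from the material parameters.

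In this paper we show that degeneracy does not affect the leading asymptotics once the leading coefficient has enough singular values. It suffices that its order, the infimum of its Schatten exponents, is finite and exceeds $1/2$ if $B\geq0$, or $1$ if $B$ is indefinite. At a multiple pole the other singular terms must in addition be of lower order. Both constants are optimal. We cut off finitely many singular values and use perturbation determinants, as Markus and Matsaev do, and we pass to scaling limits of subharmonic functions, as in \cite{Aza09}. The additional step is a lower bound for the determinant that requires no resolvent estimate. It follows from the minimum principle in a sector, iterated over scales. For linear pencils, perturbations of normal operators are the subject of \cite{MM79,MM82}, and we claim no priority in that special case.

Section 2 fixes the notation and states the known results that we use.

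Section 3 treats bounded analytic operator functions. Theorem \ref{thm:main} is the main result on accumulation and asymptotics. Theorem \ref{thm:compl} gives minimality and completeness up to a finite defect, and it covers degenerate selfadjoint functions. Remark \ref{rem:sharp} shows that the hypotheses are sharp. It also shows that \cite[Theorem 3.10]{ET17} needs an additional assumption for divisors of order two.

Section 4 transfers these results to unbounded rational operator functions. In Theorem \ref{thm:rat} the operator $A$ need not be large.

Section 5 concerns the Lorentz model. For one term with non-critical damping, Theorem \ref{thm:noncrit} removes the lower bounds of \cite[Theorems 5.13 and 5.14]{ET17}. For critical damping, Theorem \ref{thm:crit} gives the optimal bound $A\geq-d^2/4$. Theorem \ref{thm:two} shows that with two terms accumulation can fail at order $1/2$, even if $A$ is positive.

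Section 6 contains the Weyl law for photonic crystals, Theorem \ref{thm:crystal}.

\section{Preliminaries}
Let $\Hs$ be a separable Hilbert space of infinite dimension. For a compact operator $X$ with singular values $s_j(X)$ we set
\[
 n(r,X):=\#\{j: s_j(X)>1/r\},\qquad
 \varrho(X):=\limsup_{r\to\infty}\frac{\log^+n(r,X)}{\log r}.
\]
The \emph{order} $\varrho(X)$ is the infimum of those $p>0$ for which $X$ belongs to the Schatten class $S_p$. For $X$ of finite rank put $\Lambda(X):=\sum_j\log(1+s_j(X))$. If $Y$ has finite rank and $Z$ is bounded, then
\begin{equation}\label{eq:Lam}
\begin{gathered}
 \log|\det(I+X)|\leq\Lambda(X),\qquad \Lambda(X+Y)\leq\Lambda(X)+\Lambda(Y),\\
 \Lambda(ZX)\leq\max(1,\|Z\|)\Lambda(X);
\end{gathered}
\end{equation}
see \cite[Chapter II]{GK69} and \cite{SS75}. If $\nu$ is a positive integer, $X\in S_\nu$, and $I+X$ is invertible, then the regularized determinant satisfies \cite[\S XI.9]{DS63}
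\begin{equation}\label{eq:Carl}
 |{\det}_\nu(I+X)|\left(1+\|(I+X)^{-1}\|\right)\leq\exp\left(c_\nu(1+\|X\|_{S_\nu}^\nu)\right).
\end{equation}

A measurable function $V$, positive for large $r$, is \emph{regularly varying} of index $p$ if $V(tr)/V(r)\to t^p$ as $r\to\infty$ for all $t>0$. The convergence is then locally uniform in $t$, and $\int^rV(t)t^{-1}dt\sim V(r)/p$ if $p>0$. If $0<\varrho(X)<\infty$, there is a regularly varying $V$ of index $\varrho(X)$ with $\limsup n(r,X)/V(r)=1$. These facts can be found in \cite[Chapters 1, 2, and 7]{BGT87}.

We use the following compactness theorem \cite[Theorem 4.1.9]{Hor90}.

\begin{lem}\label{lem:Hor}
Let $v_j$ be subharmonic and locally uniformly bounded above in a domain. Then either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along this subsequence, $\limsup\max_{\Cs}v_j\leq\max_{\Cs}v$ for every compact set $\Cs$.
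\end{lem}

For an analytic operator function $P$ we write $P^\#(\lambda):=P(\bar\lambda)^*$. Let $\mu$ be an isolated eigenvalue at which $P$ is Fredholm. Denote by $\Rs(\mu)$ the space of all functions $f(\lambda)=\sum_{i=0}^{m-1}(\lambda-\mu)^{i-m}u_i$ such that $Pf$ is analytic at $\mu$. For $u_0\neq0$ this condition says that $u_0,\dots,u_{m-1}$ is a Jordan chain. The elements of Jordan chains are called \emph{root vectors}. The dimension of $\Rs(\mu)$ is the algebraic multiplicity of $\mu$, and eigenvalues are always counted with this multiplicity. If $P=G(I+X)$, with $G$ analytic and invertible and $X$ analytic in $S_1$, the multiplicity is the order of the zero of $\det(I+X)$. The vectors of a canonical system of Jordan chains at $\mu$ are the residues of the elements of a basis of $\Rs(\mu)$. We refer to \cite{GS71} and \cite[\S11]{Mar88}.

A system of vectors is \emph{minimal} if none of them lies in the closed span of the others. Its \emph{defect} is the codimension of its closed span, and it is \emph{complete} if the defect is zero.

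\section{Analytic operator functions near a pole}
Let $k\geq1$ and consider a bounded operator function, analytic near the origin,
\begin{equation}\label{eq:P}
 P(\lambda)=\sum_{i=0}^\infty\lambda^iP_i,\qquad P_0,\dots,P_{k-1}\text{ and }P_k-I\text{ compact}.
\end{equation}
Set $L(\lambda):=\lambda^{-k}P(\lambda)$. Choose $R$ of finite rank with $\|P_k-I-R\|<1/4$, and then $\eps_0>0$ so small that
\[
 G(\lambda):=\sum_{i\geq k}\lambda^{i-k}P_i-R
\]
is analytic with $\|G(\lambda)-I\|\leq1/2$ for $|\lambda|\leq\eps_0$. Since $L-G$ has compact values, $L(\lambda)$ is Fredholm of index zero for $0<|\lambda|\leq\eps_0$.

We assume throughout that $L$ is invertible at some point of this punctured disc, since otherwise all its points are eigenvalues. The eigenvalues $\lambda_j$ in the punctured disc are then isolated, and we may assume that none lies on $|\lambda|=\eps_0$. Put
\[
 N(r):=\#\{j:|\lambda_j|>1/r\}.
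\]

Let $H$ be a compact normal operator with spectrum on finitely many rays from the origin, and let $\vartheta$ be the smallest angle between neighbouring rays. Thus we can take $\vartheta=2\pi$ if $H$ is a multiple of a non-negative operator, and $\vartheta=\pi$ if $H$ is a multiple of a selfadjoint operator. We compare the $\lambda_j$ with the non-zero eigenvalues $\lambda_j^0$ of the polynomial $\lambda^k+H$.

\begin{defn}
The function $P$ is \emph{tame} if there is an integer $m\geq0$ such that $\|L(\lambda)^{-1}\|=O(|\lambda|^{-m})$ as $\lambda\to0$ along each ray, with finitely many exceptions.
\end{defn}

\subsection{Accumulation and asymptotics}
In this subsection we use the variable $z=1/\lambda$ and write
\[
 \Ls(z):=L(1/z)=\Ls_0(z)+\sum_{j=0}^kz^jC_j+O(|z|^{-1}),\qquad \Ls_0(z):=I+z^kH,
\]
where $C_0:=P_k-I$, $C_k:=P_0-H$, and $C_j:=P_{k-j}$ for $0<j<k$. The points $1/\lambda_j^0$ lie on finitely many rays. These divide the plane into open sectors of opening at least $\vartheta/k$, which we call \emph{free}. Since $H$ is normal, $\Ls_0^{-1}$ is bounded in every closed subsector of a free sector.

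We assume that for some regularly varying $V$ of index $p>0$,
\begin{equation}\label{eq:hyp}
 n(r^k,H)=O(V(r)),\qquad n(r^j,C_j)=o(V(r)),\quad j=1,\dots,k.
\end{equation}

\begin{lem}\label{lem:split}
For large $r$ there is a decomposition $\Ls=\Ls_0+E_r+R_r$ on the annulus $\As_r:=\{\sqrt r\leq|z|\leq r\}$, where $R_r$ is a polynomial with coefficients of finite rank and
\[
 \sup_{\As_r}\|E_r\|=o(1),\qquad \sup_{\As_r}\Lambda(R_r)=o(V(r)),\qquad r\to\infty.
\]
If $C_1=\dots=C_k=0$, then $\|R_r\|\leq\|C_0\|$ and $\rank R_r\leq\log r$.
\end{lem}
\begin{proof}
Let $C_0'$ consist of the first $\lfloor\log r\rfloor$ terms of the Schmidt expansion of $C_0$. Then $\|C_0-C_0'\|\to0$ and $\Lambda(C_0')=O(\log r)$. For $j\geq1$ and $\epsilon>0$ let $C_j'$ consist of the terms with $s_i(C_j)>\epsilon r^{-j}$. For $|z|\leq r$ we have $\|z^j(C_j-C_j')\|\leq\epsilon$. The inequality $\log(1+x)\leq\log2+\log^+x$ gives
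\begin{equation}\label{eq:int}
 \Lambda(z^jC_j')\leq n(r^j/\epsilon,C_j)\log2+j\int_0^rn(t^j,C_j)\frac{dt}{t}.
\end{equation}
The right-hand side is $o(V(r))$ for each fixed $\epsilon$. It is therefore also $o(V(r))$ if $\epsilon=\epsilon(r)$ tends to zero slowly enough. Set $R_r:=\sum_{j=0}^kz^jC_j'$ and use \eqref{eq:Lam}.
\end{proof}

Put $\Ls_r:=\Ls_0+E_r$, and let $\Sigma$ be a closed subsector of a free sector. For large $r$ the inverse $\Ls_r^{-1}$ is bounded on $\Sigma\cap\As_r$, uniformly in $r$. Hence
\[
 d_r:=\det(\Ls_r^{-1}\Ls)=\det(I+\Ls_r^{-1}R_r)
\]
is analytic there and has isolated zeros. By \eqref{eq:Lam},
\begin{equation}\label{eq:up}
 \log|d_r|\leq\eta(r)\quad\text{on }\Sigma\cap\As_r,\qquad\text{where }\eta(r)=o(V(r)).
\end{equation}
The next lemma supplies a matching lower bound. In case (a), nothing is assumed about the size of $\Ls^{-1}$.

\begin{lem}\label{lem:low}
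Assume one of the following conditions:
\begin{itemize}
\item[{\rm(a)}] $p>k\pi/\vartheta$;
\item[{\rm(b)}] $C_1=\dots=C_k=0$ and $P$ is tame.
\end{itemize}
Then every free sector contains a compact set $\Cs\subset\{0<|z|<1\}$ such that
\[
 \max_{z\in\Cs}\log|d_r(rz)|\geq-o(V(r)).
\]
\end{lem}
\begin{proof}
In case (b), let $\Cs$ be one point on a ray where $\Ls^{-1}$ is polynomially bounded. Since $1/d_r=\det(I-\Ls^{-1}R_r)$ and $\rank R_r\leq\log r$, we get $-\log|d_r(rz)|\leq O(\log^2r)$ at this point.

In case (a), fix $q$ with $k\pi/\vartheta<q<p$. After a rotation, $\Sigma:=\{|\arg z|\leq\pi/(2q)\}$ is a closed subsector of the given free sector. Set
\[
 \Cs_0:=\{z\in\Sigma:|z^q-1/2|\leq1/4\}.
\]
Let $g$ be the harmonic function in the interior of $\{z\in\Sigma:|z|\leq1\}\setminus\Cs_0$ that equals $1$ on $\partial\Cs_0$ and $0$ on the rest of the boundary. As a function of $w=z^q$, it extends by odd reflection to the disc $|w|<1/4$ and is positive in the right half of this disc. Hence $g\geq c\re w$ for $|w|\leq1/8$, $\re w\geq0$, with some $c>0$. Consequently there is $c_0>0$ such that
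\[
 g\geq c_0M^{-q}\quad\text{on }M^{-1}\Cs_0\qquad\text{whenever }M^q\geq6.
\]
Fix such an $M$ with $M^{q-p}\leq c_0/8$.

Let $r\leq r'\leq Mr$. On $\Sigma\cap\As_r\cap\As_{r'}$ we have
\[
 d_r=d_{r'}\det\left(I+\Ls_r^{-1}(R_r-R_{r'})\right),
\]
and the same identity holds with $r$ and $r'$ interchanged. By \eqref{eq:Lam}, uniformly on this set and in $r'$,
\begin{equation}\label{eq:scales}
 \log|d_r|=\log|d_{r'}|+o(V(r)).
\end{equation}

By \eqref{eq:up}, the function $w_r(z):=\eta(r)-\log|d_r(rz)|$ is non-negative and superharmonic for $z\in\Sigma$, $r^{-1/2}\leq|z|\leq1$. The number $a(r):=\min_{\Cs_0}w_r$ is finite, and outside $\Cs_0$ the minimum principle gives
\[
 w_r\geq a(r)\Big(g-\max_{|z|=r^{-1/2}}g\Big).
\]
The last maximum tends to zero. For large $r$ we therefore have
\[
 w_{Mr}(z/M)\geq\tfrac12c_0M^{-q}a(Mr),\qquad z\in\Cs_0 .
\]
On the other hand, $w_{Mr}(z/M)=w_r(z)+o(V(r))$ on $\Cs_0$ by \eqref{eq:scales}. Thus $a(Mr)\leq2c_0^{-1}M^qa(r)+o(V(r))$. Since $V(Mr)\sim M^pV(r)$, the choice of $M$ yields
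\[
 \frac{a(Mr)}{V(Mr)}\leq\frac12\,\frac{a(r)}{V(r)}+o(1).
\]
It follows that $a(M^i)=o(V(M^i))$ as $i\to\infty$. For $M^i\leq r<M^{i+1}$ we compare $d_r$ with $d_{M^i}$ by \eqref{eq:scales}. This proves the claim with $\Cs:=\bigcup_{1/M\leq t\leq1}t\,\Cs_0$.
\end{proof}

\begin{prop}\label{prop:comp}
Assume \eqref{eq:hyp} and one of the conditions {\rm(a)} and {\rm(b)}. Then for every continuous function $\varphi$ on $\C$ with compact support,
\begin{equation}\label{eq:comp}
 \sum_j\varphi\Big(\frac1{r\lambda_j}\Big)-\sum_j\varphi\Big(\frac1{r\lambda_j^0}\Big)=o(V(r)).
\end{equation}
In particular, for every $t>1$,
\begin{equation}\label{eq:sandwich}
 k\,n(r^k/t,H)-o(V(r))\leq N(r)\leq k\,n(tr^k,H)+o(V(r)).
\end{equation}
\end{prop}
\begin{proof}
Let $\Pi$ be the spectral projection of $H$ for the set $\{|h|>1/(2r^k)\}$ and put $H':=\Pi H$. Then $\rank\Pi=O(V(r))$, and as in \eqref{eq:int} we get $\Lambda(z^kH')=O(V(r))$ for $|z|\leq r$. For large $r$ the function $G_r:=\Ls_r-z^kH'$ satisfies $\|G_r-I\|\leq3/4$ on all of $\As_r$. Define
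\[
 D_r:=\det(G_r^{-1}\Ls)=\det\left(I+G_r^{-1}(z^kH'+R_r)\right),\qquad D_r^0:=\det(I+z^kH').
\]
Their zeros in $\As_r$ are the points $1/\lambda_j$ and $1/\lambda_j^0$, respectively. By \eqref{eq:Lam}, the subharmonic functions
\[
 u_r(z):=\frac{\log|D_r(rz)|}{V(r)},\qquad u_r^0(z):=\frac{\log|D_r^0(rz)|}{V(r)}
\]
are uniformly bounded above. Their domains exhaust the punctured unit disc $\mathbb D^*$.

Let $\Sigma$ be a closed subsector of a free sector. On $\Sigma\cap\As_r$ we have
\[
 d_r=D_r\det(\Ls_r^{-1}G_r)=D_r\det(I-\Pi\Ls_r^{-1}z^kH').
\]
Multiply by $D_r^0$ and use $(I+z^kH')\Pi=\Pi\Ls_0$ and $\Ls_0\Ls_r^{-1}=I-E_r\Ls_r^{-1}$. This gives
\[
 D_r^0\,d_r=D_r\det(I+\Pi E_r\Ls_r^{-1}z^kH').
\]
The operator $\Ls_r^{-1}z^kH'=(I-\Ls_r^{-1}(I+E_r))\Pi$ is uniformly bounded. The perturbation of $I$ in the last determinant therefore has norm $o(1)$ and rank $O(V(r))$. Consequently,
\begin{equation}\label{eq:uv}
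 u_r-u_r^0=v_r+o(1),\qquad v_r(z):=\frac{\log|d_r(rz)|}{V(r)},
\end{equation}
locally uniformly in the intersection $U$ of $\mathbb D^*$ with any free sector.

By \eqref{eq:up}, Lemma \ref{lem:low}, and Lemma \ref{lem:Hor}, every sequence $r\to\infty$ has a subsequence along which $v_r$ converges in $L^1_{\rm loc}(U)$ to a subharmonic function $v\leq0$ with $\max_{\Cs}v=0$. The maximum principle gives $v=0$. Hence $v_r\to0$ in $L^1_{\rm loc}(U)$.

The functions $u_r^0$ are locally uniformly bounded in $U$, because each of the $O(V(r))$ factors $1+z^kh$ of $D_r^0$ is bounded away from zero in $\Sigma$. By \eqref{eq:uv}, neither $u_r$ nor $u_r^0$ can tend to $-\infty$ along a sequence. Lemma \ref{lem:Hor} then shows that every sequence $r\to\infty$ has a subsequence along which both converge in $L^1_{\rm loc}(\mathbb D^*)$. The two limits agree in all free sectors, hence almost everywhere. Thus $u_r-u_r^0\to0$ in $L^1_{\rm loc}(\mathbb D^*)$.

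Applying the Laplacian, we obtain \eqref{eq:comp} for $\varphi\in C_c^\infty(\mathbb D^*)$. Replacing $r$ by a fixed multiple of $r$ extends it to $C_c^\infty(\C\setminus\{0\})$. In particular $N(r)-N(r/2)=O(V(r))$, and summation gives $N(r)=O(V(r))$. For each $t>0$, the number of points $1/(r\lambda_j)$ and $1/(r\lambda_j^0)$ in $|z|<t$ is therefore at most $(ct^p+o(1))V(r)$, with $c$ independent of $t$. The general case of \eqref{eq:comp} follows by approximation, and radial cut-off functions give \eqref{eq:sandwich}.
\end{proof}

We can now prove the main theorem. The operator $I+K$ in it need not be invertible, and $H$ may have any kernel.

\begin{thm}\label{thm:main}
Let $P$ be as in \eqref{eq:P} with $P_0=(I+K)H$, where $K$ is compact. Assume that
\begin{equation}\label{eq:order}
 \frac\pi\vartheta<\varrho(H)<\infty,\qquad j\varrho(P_{k-j})<k\varrho(H)\quad\text{for }0<j<k.
\end{equation}
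Then the eigenvalues of $P$ accumulate at the origin, and
\[
 \limsup_{r\to\infty}\frac{\log N(r)}{\log r}=k\varrho(H).
\]
If $n(r,H)$ is regularly varying, then $N(r)\sim k\,n(r^k,H)$.
\end{thm}
\begin{proof}
Choose a regularly varying $V$ of index $p=k\varrho(H)$ such that $n(r^k,H)/V(r)$ has upper limit $1$. If $n(r,H)$ is regularly varying, take $V(r)=n(r^k,H)$. For $j<k$, condition \eqref{eq:hyp} follows from \eqref{eq:order}. Given $\epsilon>0$, choose $K'$ of finite rank with $\|K-K'\|\leq\epsilon$. Then
\[
 n(r^k,KH)\leq\rank K'+n(\epsilon r^k,H)\leq\left(\epsilon^{\varrho(H)}+o(1)\right)V(r).
\]
Hence \eqref{eq:hyp} also holds for $C_k=KH$. Condition (a) is satisfied, and all claims follow from \eqref{eq:sandwich} as $t\to1$.
\end{proof}

\subsection{Completeness and minimality}
We now consider functions \eqref{eq:P} of the form
\begin{equation}\label{eq:PF}
 P(\lambda)=H+\lambda^kF(\lambda),
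\end{equation}
with $F$ analytic at the origin. Let $\Pi_0$ and $\Pi_1$ be the orthogonal projections onto $\Hs_0:=\ker H=\ker H^*$ and $\Hs_1:=\Hs_0^\perp$. We call $P$ \emph{non-degenerate} if $\Pi_0F(0)|_{\Hs_0}$ is injective. This compression is a compact perturbation of the identity, so it is then invertible. For $k=1$ this is the hypothesis of \cite{BBR14}. The following lemma is a version of Keldysh's lemma.

\begin{lem}\label{lem:nondeg}
A non-degenerate function is tame with $m=0$. If $\Hs_0=\{0\}$, then $L(\lambda)^{-1}\to0$ strongly along all but finitely many rays.
\end{lem}
\begin{proof}
Along all but finitely many rays, $(I+\lambda^{-k}H)^{-1}$ is bounded and tends strongly to $\Pi_0$. Since $F(0)-I$ is compact,
\[
 (I+\lambda^{-k}H)^{-1}L(\lambda)=I+(I+\lambda^{-k}H)^{-1}(F(\lambda)-I)\to I+\Pi_0(F(0)-I)
\]
in norm. The limit is triangular with respect to $\Hs_1\oplus\Hs_0$, and its diagonal entries are invertible. Both claims follow.
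\end{proof}

Selfadjoint functions are tame even when they are degenerate.

\begin{lem}\label{lem:sa}
Assume that $k=1$, that $P^\#=P$, and that $F(\lambda)-I$ is compact for all $\lambda$. Then $P$ is tame.
\end{lem}
\begin{proof}
If $P$ is degenerate, choose a unit vector $x\in\Hs_0$ with $\Pi_0F(0)x=0$ and set $D(\lambda):=I+(\lambda^{-1}-1)\ip{\cdot}{x}x$. Since $P(0)x=0$ and $\ip{P'(0)x}{x}=0$, the function $DPD$ is analytic at the origin. Its values differ from those of $P$ by operators of finite rank, so it satisfies the assumptions of the lemma with a new $H$. Suppose that this step can be carried out $j$ times, with vectors $x_1,\dots,x_j$. The result is a function $P^{[j]}=D_j^\#PD_j$, analytic for $|\lambda|\leq\eps_0$, where $D_j$ is a polynomial in $1/\lambda$ with $\det D_j=\lambda^{-j}$. We show that $j$ is bounded.

For an orthogonal projection $Q$ of finite rank put $L_Q:=I+Q(L-I)Q$. By compactness there is such a projection $Q_0$ with $\|L_Q-L\|<\|L^{-1}\|^{-1}$ on $|\lambda|=\eps_0$ for all $Q\geq Q_0$. A linear homotopy shows that the winding number $w$ of $\det L_Q$ along this circle is the same for all $Q\geq Q_0$. Take $Q\geq Q_0$, of rank $\nu$, whose range contains $x_1,\dots,x_j$. Then $Q$ commutes with $D_j$. The analytic matrix function $W:=QP^{[j]}|_{\ran Q}$ thus has determinant $\lambda^{\nu-2j}\det L_Q$, which has $\nu-2j+w$ zeros in the disc.

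Let $\kappa_\pm<\infty$ be the number of negative eigenvalues of $L(\pm\eps_0)$. The invertible Hermitian matrix $W(\pm\eps_0)$ is congruent to $\pm QL(\pm\eps_0)|_{\ran Q}$. So $W(\eps_0)$ has at most $\kappa_+$ negative eigenvalues, and $W(-\eps_0)$ has at least $\nu-\kappa_-$. At a real point the number of negative eigenvalues changes by at most $\dim\ker W$, which does not exceed the order of the zero of $\det W$. Hence $\det W$ has at least $\nu-\kappa_+-\kappa_-$ zeros in the disc, and $2j\leq w+\kappa_++\kappa_-$.

The process therefore ends with a non-degenerate $P^{[j]}$. The claim follows from Lemma \ref{lem:nondeg} and the identity $P^{-1}=D_j(P^{[j]})^{-1}D_j^\#$.
\end{proof}

For $0<\eps\leq\eps_0$ let $\Es_\eps$ be the union of canonical systems of Jordan chains of $P$ at the eigenvalues with $0<|\mu|<\eps$.

\begin{lem}\label{lem:PL}
Let \eqref{eq:PF} be tame with exponent $m$ and let $\varrho(H)<\infty$. Assume that $y\perp\Es_\eps$ and set $\psi_y(\lambda):=L^\#(\lambda)^{-1}y$. Then $\lambda^m\psi_y(\lambda)$ is analytic for $|\lambda|<\eps$.
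\end{lem}
\begin{proof}
For $x\in\Hs$, the principal part of $L^{-1}x$ at an eigenvalue $\mu$ belongs to $\Rs(\mu)$. Its coefficients are thus orthogonal to $y$ if $|\mu|<\eps$. Hence $\psi_y$ is analytic for $0<|\lambda|<\eps$.

Take an integer $\nu>\varrho(H)$ and put $\Delta:=\det_\nu(G^{-1}L)$. Since $L-G=R+\lambda^{-k}H$, inequality \eqref{eq:Carl} gives
\[
 \log^+\|L(\lambda)^{-1}\|\leq c|\lambda|^{-k\nu}-\log|\Delta(\lambda)|.
\]
The mean of $\log|\Delta|$ over $|\lambda|=t$ is convex in $\log t$, so it is at least $-c\log(1/t)$ for small $t$. The circular means of the subharmonic function $\log^+\|\psi_y\|$ are therefore $O(t^{-k\nu})$. The sub-mean value inequality on discs of radius $|\lambda|/2$ gives $\log^+\|\psi_y(\lambda)\|=O(|\lambda|^{-k\nu})$. Divide the disc into sectors of opening less than $\pi/(k\nu)$ by rays on which $\lambda^m\psi_y$ is bounded near the origin. The Phragm\'en--Lindel\"of principle shows that $\lambda^m\psi_y$ is bounded near the origin.
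\end{proof}

The proof of part (i) below adapts the method of Keldysh and Radzievskii \cite{Rad73,Rad82}. Radzievskii also studied minimality after the removal of finitely many eigenvalues, which is the subject of part (ii).

\begin{thm}\label{thm:compl}
Let $P$ be of the form \eqref{eq:PF}.
\begin{itemize}
\item[{\rm(i)}] Assume that $P$ is tame and $\varrho(H)<\infty$. Then $\Pi_1\Es_\eps$ has finite defect in $\Hs_1$ for every $\eps$. The eigenvalues accumulate at the origin if and only if $\dim\Hs_1=\infty$. If $n(r,H)$ is regularly varying of positive index, then $N(r)\sim k\,n(r^k,H)$.
\item[{\rm(ii)}] Assume that $k=1$. Then $\Pi_1\Es_\eps$ is minimal for all sufficiently small $\eps$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Decreasing $\eps$ removes finitely many vectors, so let $\eps=\eps_0$. Let $Y$ be the space of all $y\in\Hs_1$ with $y\perp\Es_\eps$. For $-1\leq j\leq m$ let $Y_j$ consist of those $y\in Y$ for which $\lambda^j\psi_y$ is analytic at the origin. By Lemma \ref{lem:PL}, $Y_m=Y$. For $y\in Y$ we have
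\[
 H^*\psi_y+\lambda^kF^\#\psi_y=\lambda^ky,\qquad\text{and hence}\qquad\Pi_0F^\#\psi_y=0.
\]
If $y\in Y_j$ with $j\geq0$, the value $x$ of $\lambda^j\psi_y$ at the origin therefore satisfies $x\in\Hs_0$ and $\Pi_0F(0)^*x=0$. Such vectors $x$ form a space of finite dimension. Thus $\dim Y_j/Y_{j-1}<\infty$.

By Cauchy's theorem, $Y_{-1}$ lies in the kernel of
\[
 \frac1{2\pi i}\int_{|\lambda|=\eps_0}L^\#(\lambda)^{-1}\frac{d\lambda}{\lambda}.
\]
Since $L^{-1}-G^{-1}$ has compact values, this operator is a compact perturbation of $G^\#(0)^{-1}$. Hence $\dim Y_{-1}<\infty$ and $\dim Y<\infty$.

If $\dim\Hs_1=\infty$, it follows that there are infinitely many eigenvalues. If $\dim\Hs_1<\infty$, then $\det(G^{-1}L)$ has at most a pole at the origin, and its zeros do not accumulate. The asymptotic formula follows from \eqref{eq:sandwich} in case (b), with $V(r)=n(r^k,H)$.

(ii) We work in the space of $\Hs$-valued $L^2$ functions on $|\lambda|=\eps_0$. Let $\PP_-$ and $\PP_+$ be the projections onto the negative and the non-negative powers of $\lambda$. Let $\Rs_\eps$ be the closed span of the spaces $\Rs(\mu)$ with $0<|\mu|<\eps$. Every $f\in\Rs_{\eps_0}$ satisfies
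\begin{equation}\label{eq:f}
 \PP_+f=0,\qquad\PP_-(Pf)=0,\qquad\PP_-(\Pi_0Ff)=0.
\end{equation}
Indeed, for $f\in\Rs(\mu)$ the function $\Pi_0Ff=\lambda^{-1}\Pi_0Pf$ is analytic both at $0$ and at $\mu$.

Write $\lambda f=f_0+g$ with $f_0\in\Hs$ and $\PP_+g=0$, and define $Xf:=\Pi_1f_0$. For $f\in\Rs(\mu)$ the vector $f_0$ is the residue of $f$. Since $Pf=L(f_0+g)$, we get $\PP_-(Lg)=-\lambda^{-1}Hf_0$ from \eqref{eq:f}. Therefore
\[
 g=-\PP_-(\lambda^{-1}L^{-1}Hf_0)+\PP_-(L^{-1}-G^{-1})\PP_+(Lg).
\]
The Hankel operator $\PP_-(L^{-1}-G^{-1})\PP_+$ is compact, because its symbol is a uniform limit of trigonometric polynomials with coefficients of finite rank. Hence $f\mapsto g$ is compact on $\Rs_{\eps_0}$. The coefficient of $\lambda^{-1}$ in the last identity of \eqref{eq:f} expresses $\Pi_0F(0)f_0$ as a bounded linear function of $g$. As $F(0)-I$ is compact, so is the map $f\mapsto\Pi_0f_0$. Thus $f\mapsto f-\lambda^{-1}Xf$ is compact on $\Rs_{\eps_0}$. It follows that $X|_{\Rs_\eps}$ has closed range and a kernel of finite dimension for each $\eps$.

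For $f\in\Rs_{\eps_0}$ the function $Pf$ extends analytically to the disc. Let $\tau_\mu f\in\Rs(\mu)$ be the principal part of $P^{-1}(Pf)$ at $\mu$. The map $\tau_\mu$ is continuous, equals the identity on $\Rs(\mu)$, and vanishes on $\Rs(\mu')$ for $\mu'\neq\mu$. The spaces $\Rs_\eps\cap\ker X$ are nested and of finite dimension, so they coincide for all $\eps\leq\eps_1$, with some $\eps_1>0$. Every $\tau_\mu$ vanishes on this common kernel, since it vanishes on $\Rs_\eps$ for $\eps\leq|\mu|$. On $\Rs_{\eps_1}$ we therefore have $\tau_\mu=\tau_\mu'X$ with a bounded operator $\tau_\mu'$ on $X\Rs_{\eps_1}$. Compose the $\tau_\mu'$ with the coordinate functionals of the bases of $\Rs(\mu)$ given by the canonical systems. This yields a system of bounded functionals biorthogonal to $\Pi_1\Es_{\eps_1}$.
\end{proof}

\begin{rem}\label{rem:sharp}
The inequalities in \eqref{eq:order} cannot be relaxed. Let $(Wu)(x)=\int_0^xu$ on $L^2(0,1)$ and let $e$ be the constant function $1$. Then $\sigma(W)=\{0\}$, $\varrho(W)=1$, and $W+W^*=ee^*$.

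(1) Following a classical construction (cf. \cite[Chapter V, \S12]{GK69}), put
\[
 P(\lambda):=(\lambda-W^*)(\lambda-W)=W^*W-\lambda(W+W^*)+\lambda^2.
\]
This function has no non-zero eigenvalues. Here $H=W^*W>0$ has order $1/2=\pi/\vartheta$, and $P_1$ has rank one. Moreover, $P$ is its own spectral divisor, and $H$ is injective and of trace class. All hypotheses of \cite[Theorem 3.10]{ET17} hold, so the accumulation claimed there fails for $k=2$ without a further assumption.

(2) Replace $W$ in (1) by the weighted shift $e_j\mapsto j^{-a}e_{j+1}$ on $\ell^2$, with $a>0$. Again there are no non-zero eigenvalues. Now $\varrho(H)=1/(2a)$ is arbitrary and $\varrho(P_1)\leq2\varrho(H)$.

(3) Let $k=1$ and define on $L^2(0,1)\oplus\C$
\[
 L(\lambda):=\begin{bmatrix}I+\lambda^{-1}\im W&e\\ \frac i2e^*&\lambda\end{bmatrix}.
\]
The Schur complement $I-i\lambda^{-1}W$ is invertible for all $\lambda\neq0$. Here $H=\im W\oplus0$ is selfadjoint of order $1=\pi/\vartheta$. The orthogonal sum of $\lambda L(\lambda)$ and $\lambda+H_2$, with $H_2>0$ of order $2$, satisfies \eqref{eq:order}, but its root vectors have infinite defect. Hence tameness cannot be replaced by \eqref{eq:order} in Theorem \ref{thm:compl}(i).

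(4) For selfadjoint $H$ of infinite order, $(I+K)H$ can be a Volterra operator \cite{MMo72}.
\end{rem}

\section{Unbounded rational operator functions}
Let $A$ be selfadjoint and bounded below, with $\sigma_{\rm ess}(A)\subset(0,\infty)$. Fix a positive definite operator $A_+$ by adding to $A$ a constant, if $A$ has compact resolvent, and a selfadjoint operator of finite rank otherwise. For an operator $X$ defined on $\dom A$, let $\wh X$ be the closure of $A_+^{-1/2}XA_+^{-1/2}$. Then $\wh A-I$ is compact. Consider
\begin{equation}\label{eq:T}
 T(\omega):=A+\sum_{i=0}^{M_0}\omega^iS_i+\sum_{l=1}^{J}\sum_{j=1}^{M_l}\frac{B_{l,j}}{(\omega-\delta_l)^j},\qquad\dom T(\omega)=\dom A.
\end{equation}
We assume that $S_i$ and $B_{l,j}$ are $A$-compact, that $\wh S_i$ and $\wh B_{l,j}$ are compact, and that $T(\omega)$ is invertible for some $\omega$. This is the function studied in \cite[Section 4]{ET17}, written in partial fractions. The following reduction is standard, cf. \cite[Lemma 4.2]{ET17}.

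\begin{lem}\label{lem:red}
The functions $T$ and $\wh T$ have the same spectrum, which is discrete in $\C\setminus\{\delta_1,\dots,\delta_J\}$. The operator $A_+^{1/2}$ maps the Jordan chains of $T$ onto those of $\wh T$.
\end{lem}
\begin{proof}
The operator $\widetilde T(\omega):=A_+^{1/2}\wh T(\omega)A_+^{1/2}$ maps $\dom A_+^{1/2}$ into its dual and extends $T(\omega)$. Both operators are Fredholm of index zero. We have $\ker T(\omega)\subset\ker\widetilde T(\omega)$, and by density the natural map between the cokernels is onto. Hence the kernels coincide and this map is bijective. It follows that $\widetilde T(\omega)u\in\Hs$ implies $u\in\dom A$. The claim on Jordan chains follows by induction along a chain, and discreteness follows from the analytic Fredholm theorem.
\end{proof}

Let $\delta\in\{\delta_1,\dots,\delta_J,\infty\}$ be a pole of $T$ of order $k$. Put $\lambda:=\omega-\delta$, or $\lambda:=1/\omega$ if $\delta=\infty$, and write the principal part of $T$ as $\sum_{j=1}^k\lambda^{-j}X_j$. Then $P:=\lambda^k\wh T$ has the form \eqref{eq:P} with $P_{k-j}=\wh X_j$ for $1\leq j\leq k$. We denote its counting function by $N_\delta(r)$. A simple pole is called non-degenerate if $P$ is.

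\begin{thm}\label{thm:rat}
Assume that $X_k=\gamma B$, where $\gamma\in\C\setminus\{0\}$, $B$ is symmetric, and $\varrho:=\varrho(\wh B)<\infty$.
\begin{itemize}
\item[{\rm(i)}] Assume that $\varrho>1$, or that $B\geq0$ and $\varrho>1/2$. If $k>1$, assume also that $j\varrho(\wh X_j)<k\varrho$ for $0<j<k$. Then the eigenvalues of $T$ accumulate at $\delta$, and $\limsup\log N_\delta(r)/\log r=k\varrho$. If $n(r,\wh B)$ is regularly varying, then
\begin{equation}\label{eq:Weyl}
 N_\delta(r)\sim k\,n(|\gamma|r^k,\wh B),\qquad r\to\infty.
\end{equation}
\item[{\rm(ii)}] Assume that $k=1$, and let $\Pi_1$ be the orthogonal projection onto $\Hs_1:=(\ker\wh B)^\perp$. Let $\{u_j\}$ be the union of canonical systems of $T$ at the eigenvalues in a sufficiently small punctured neighbourhood of $\delta$. Then $\{\Pi_1A_+^{1/2}u_j\}$ is minimal.
\item[{\rm(iii)}] Assume that $k=1$, and that $\delta$ is non-degenerate or $\wh T$ is selfadjoint on a line through $\lambda=0$. Then the system in {\rm(ii)} has finite defect in $\Hs_1$. The eigenvalues accumulate at $\delta$ if and only if $B$ has infinite rank, and \eqref{eq:Weyl} holds if $n(r,\wh B)$ is regularly varying of positive index.
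\end{itemize}
\end{thm}
\begin{proof}
Use Lemma \ref{lem:red} and take $H=\gamma\wh B$. Part (i) is Theorem \ref{thm:main} with $\vartheta=\pi$ or $\vartheta=2\pi$, and part (ii) is Theorem \ref{thm:compl}(ii). In part (iii), $P$ is tame by Lemma \ref{lem:nondeg}, or by Lemma \ref{lem:sa} after a rotation of $\lambda$. Hence Theorem \ref{thm:compl}(i) applies.
\end{proof}

The constants $1$ and $1/2$ in (i) are optimal already for simple poles, by Remark \ref{rem:sharp}(3) and by Theorem \ref{thm:two} below.

\section{Operator functions of Lorentz type}
Let $A$ be selfadjoint and bounded below, with a compact resolvent of finite order and with quadratic form $\fa$. For bounded operators $B_j\geq0$ and constants $c_j,d_j\geq0$ consider
\begin{equation}\label{eq:Lor}
 T(\omega):=A-\omega^2-\sum_{j=1}^Jf_j(\omega)B_j,\qquad f_j(\omega):=\frac{\omega^2}{c_j-id_j\omega-\omega^2}.
\end{equation}
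This function is selfadjoint on $i\R$, and $T(i\mu)$ is positive definite for large $\mu>0$. It is therefore of the form \eqref{eq:T}. Two terms with a common pole $\delta\notin i\R$ have the same denominator, since $c_j=|\delta|^2$ and $d_j=-2\im\delta$. The same is true for two terms with a common double pole. In both cases the leading coefficient is a multiple of a non-negative operator. Theorem \ref{thm:rat} thus has the following consequence.

\begin{cor}\label{cor:Lor}
Let $\delta\in\C$ be a simple pole of \eqref{eq:Lor} with residue $X$. The eigenvalues accumulate at $\delta$ if $\varrho(\wh X)>1/2$. If $\delta\in i\R$, they do so if and only if $X$ has infinite rank.
\end{cor}

For $J=1$ no lower bound on the order is needed. In this case we drop the index $j$ and assume $d>0$. The poles are the non-zero points among $\pm\sqrt{c-d^2/4}-id/2$.

\subsection{One term with $d\neq2\sqrt c$}
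Here all finite poles are simple.

\begin{thm}\label{thm:noncrit}
Let $J=1$ and $d\neq2\sqrt c$, and let $\delta\in\C$ be a pole of \eqref{eq:Lor}. Then, for every $A$, the eigenvalues accumulate at $\delta$ if and only if $B$ has infinite rank. The system $\{\Pi_1A_+^{1/2}u_j\}$ of Theorem \ref{thm:rat}{\rm(ii)} is minimal and has finite defect in $\Hs_1$. If $n(r,\wh B)$ is regularly varying of positive index, then \eqref{eq:Weyl} holds with $|\gamma|=|\delta|^2|4c-d^2|^{-1/2}$.

If $d<2\sqrt c$, or $A\geq0$, or $\ker B=\{0\}$, then finitely many further root vectors of $T$ can be added to $\{u_j\}$ so that the system becomes complete and minimal in $\Hs_1$.
\end{thm}
\begin{proof}
Write $\lambda\wh T=\gamma\wh B+\lambda F(\lambda)$. Then $F(0)$ differs from $\wh A-\delta^2A_+^{-1}$ by a multiple of $\wh B$. For $x\in\ker\wh B$ and $u:=A_+^{-1/2}x$ we therefore have
\begin{equation}\label{eq:form}
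 Bu=0,\qquad\ip{F(0)x}{x}=\fa[u]-\delta^2\|u\|^2.
\end{equation}
If $d<2\sqrt c$, then $\delta^2\notin\R$, and $\delta$ is non-degenerate by \eqref{eq:form}. If $d>2\sqrt c$, then $\delta$ lies on $i\R$, where $T$ is selfadjoint. In both cases Theorem \ref{thm:rat}(ii) and (iii) apply.

Under the additional assumption all finite poles are non-degenerate, by \eqref{eq:form} and since $\delta^2<0$ for $d>2\sqrt c$. At infinity, $\omega^{-2}\wh T$ has the form \eqref{eq:PF} with $k=2$ and the injective operator $H=-A_+^{-1}$. Let $y$ be orthogonal to all root vectors of $\wh T$. By Lemmas \ref{lem:nondeg} and \ref{lem:PL}, the function $\wh T^\#(\omega)^{-1}y$ is analytic on the Riemann sphere. It vanishes at infinity by Lemma \ref{lem:nondeg}, applied to the adjoint function. Hence $y=0$.

The projections of all root vectors of $\wh T$ are thus complete in $\Hs_1$. Choose finitely many of them that form a basis modulo the closed span of $\{\Pi_1A_+^{1/2}u_j\}$. The enlarged system is complete and minimal.
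\end{proof}

For $d<2\sqrt c$, the claims on accumulation and asymptotics can also be deduced from \eqref{eq:form} and the results of \cite{BBR14}.

\subsection{One term with $d=2\sqrt c$}
At the double pole a lower bound on $A$ is needed. Our example rests on the known fact that a string with an impedance-matched damper has no eigenvalues, see e.g. \cite{CZ95}. The next lemma constructs a string that is matched exactly to a prescribed frequency-dependent impedance.

\begin{lem}\label{lem:string}
Let $\phi(s)=\gamma/s+O(s^{-2})$ be analytic at infinity and real for real $s$, with $\gamma>0$. For every sufficiently small $\ell>0$ there are entire functions $p$ and $q$ without common zeros, and a function $h$ analytic at infinity with $h(\infty)=1$, such that
\begin{equation}\label{eq:match}
 p(s^2)-\phi(s)q(s^2)=-\gamma s^{-1}e^{-\ell s}h(s)
\end{equation}
for large $|s|$. Moreover,
\[
 m(\zeta):=\frac{p(\zeta)}{q(\zeta)}=\sum_{n=1}^\infty\frac{g_n^2}{t_n+\zeta},
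\]
where $g_n>0$, $0<t_1<t_2<\cdots$, $t_n\sim(\pi n/\ell)^2$, and $m(0)=O(\ell)$ as $\ell\to0$.
\end{lem}
\begin{proof}
Put $\sigma:=\ell s$ and $w:=\sigma^2$. Separating even and odd powers, we can write
\[
 \frac{\phi(\sigma/\ell)}{\gamma\ell}=\alpha(w)+\frac{\beta(w)}{\sigma},
\]
where $\alpha$ and $\beta-1$ are analytic and $O(\ell/|w|)$ for $|w|\geq1/4$. Define
\[
 \Phi(w):=\begin{bmatrix}\beta&0\\-\alpha&1\end{bmatrix},\qquad
 U(w):=\begin{bmatrix}\cosh\sigma&\sigma\sinh\sigma\\ \sigma^{-1}\sinh\sigma&\cosh\sigma\end{bmatrix},\qquad
 W:=U^{-1}\Phi^{-1}U.
\]
The matrix $U$ is entire in $w$ with determinant $1$, and $W=I+O(\ell)$ on $|w|=1/2$. Let $\PP_-$ be the projection onto the negative powers of $w$ in $L^2$ of this circle, and let $e_1:=(1,0)^T$. For small $\ell$ the equation
\[
 v=-\PP_-\left((W-I)(e_1+v)\right)
\]
is solved by a Neumann series. The solution has real Laurent coefficients, is analytic for $|w|>1/2$, and is $O(\ell/|w|)$ for $|w|\geq1$. Since $\PP_-(W(e_1+v))=0$, the function $W(e_1+v)$ extends to an entire function. The same is then true of
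\[
 \begin{bmatrix}q_0\\p_0\end{bmatrix}:=\Phi^{-1}U\begin{bmatrix}h_0\\h_1\end{bmatrix},\qquad\text{where}\quad\begin{bmatrix}h_0\\h_1\end{bmatrix}:=e_1+v.
\]
Written out, this definition reads
\[
 \beta q_0=h_0\cosh\sigma+h_1\sigma\sinh\sigma,\qquad p_0-\alpha q_0=h_0\sigma^{-1}\sinh\sigma+h_1\cosh\sigma.
\]
Hence $p_0-(\alpha+\beta/\sigma)q_0=-\sigma^{-1}e^{-\sigma}(h_0-\sigma h_1)$. This is \eqref{eq:match} with $p(\zeta):=\gamma\ell\,p_0(\ell^2\zeta)$, $q(\zeta):=q_0(\ell^2\zeta)$, and $h:=h_0-\sigma h_1$.

The same two identities give
\[
 q_0(\sigma^2)=\cosh\sigma+O(\ell e^{|\re\sigma|}),\qquad \sigma p_0(\sigma^2)=\sinh\sigma+O(\ell e^{|\re\sigma|})
\]
for $|\sigma|\geq1$, and by the maximum principle for all $\sigma$. By Rouch\'e's theorem, $q_0(\sigma^2)$ has one simple zero within distance $O(\ell)$ of each zero of $\cosh\sigma$, and no others. By the symmetry $\sigma\mapsto-\bar\sigma$ these zeros are purely imaginary, say $\pm i\tau_n$. The residue of $p_0/q_0$ at $w=-\tau_n^2$ is real, and by Cauchy's estimate it equals $2+O(\ell)$, uniformly in $n$. Finally, $p_0/q_0=O(1/n)$ on the circles $|\sigma|=\pi n$, so $p_0/q_0$ is the sum of its principal parts. The remaining claims follow with $t_n=\tau_n^2/\ell^2$ and $m(0)=\gamma\ell(1+O(\ell))$.
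\end{proof}

With the data of Lemma \ref{lem:string} we associate the form
\begin{equation}\label{eq:s}
\begin{aligned}
 \mathfrak s[x]&:=\sum_{n\geq1}t_n|x_n|^2+2\re\Big(\bar x_0\sum_{n\geq1}g_nx_n\Big)\\
 &\phantom{:}=\sum_{n\geq1}t_n\Big|x_n+\frac{g_n}{t_n}x_0\Big|^2-m(0)|x_0|^2
\end{aligned}
\end{equation}
in $\C\oplus\ell^2$. By the Cauchy--Schwarz inequality, $\mathfrak s[x]$ plus a large multiple of $\|x\|^2$ is equivalent to $|x_0|^2+\sum t_n|x_n|^2$. So $\mathfrak s$ is closed on its natural domain, and the associated operator has a compact resolvent of order $1/2$. For every $\zeta\in\C$, the solutions of the equations $g_nx_0+(t_n+\zeta)x_n=0$, $n\geq1$, are
\begin{equation}\label{eq:sol}
 x_0=\xi q(\zeta),\qquad x_n=-\xi\frac{g_nq(\zeta)}{t_n+\zeta},\qquad\xi\in\C.
\end{equation}
At $\zeta=-t_n$ the quotient is understood as a limit. These solutions belong to the form domain, are non-zero for $\xi\neq0$, and satisfy $\sum g_nx_n=-\xi p(\zeta)$.

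\begin{thm}\label{thm:crit}
Let $J=1$, $d=2\sqrt c>0$, and $\delta=-id/2$.
\begin{itemize}
\item[{\rm(i)}] Assume that $A\geq-d^2/4$ or $\ker B=\{0\}$. Then the eigenvalues of \eqref{eq:Lor} accumulate at $\delta$ if and only if $B$ has infinite rank. If $n(r,\wh B)$ is regularly varying of positive index, then $N_\delta(r)\sim2n(cr^2,\wh B)$.
\item[{\rm(ii)}] For every $\epsilon>0$ there are an operator $A\geq-d^2/4-\epsilon$ with resolvent of order $1/2$ and an orthogonal projection $B$ with $\dim\ker B=1$ such that the eigenvalues do not accumulate at $\delta$.
\end{itemize}
\end{thm}
\begin{proof}
(i) In the local coordinate $\lambda:=(\omega-\delta)/\omega$ we have $f(\omega)=-\lambda^{-2}$. Thus $\lambda^2\wh T$ has the form \eqref{eq:PF} with $k=2$ and $H=\wh B$, and \eqref{eq:form} holds with $\delta^2=-c$. If $\ker B=\{0\}$, this function is non-degenerate.

Now let $A\geq-c$. The space $\ker(A+c)\cap\ker B$ has finite dimension, reduces $A$ and $B$, and contributes no eigenvalues near $\delta$. After removing it we may assume that it is trivial. Since $\fa[u]+c\|u\|^2=0$ implies $u\in\ker(A+c)$, the function is non-degenerate by \eqref{eq:form}. In both cases the claims follow from Lemma \ref{lem:nondeg} and Theorem \ref{thm:compl}(i).

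(ii) Put $a:=d/2$ and $\omega=-i\kappa$, so that $T=A+\kappa^2+\kappa^2(\kappa-a)^{-2}B$. The function
\[
 s:=\frac{\kappa}{\kappa-a}\sqrt{1+(\kappa-a)^2}
\]
maps a neighbourhood of $\kappa=a$ conformally onto a neighbourhood of infinity. Apply Lemma \ref{lem:string} to
\[
 \phi(s):=\kappa(s)^2-a^2=2a^2/s+O(s^{-2}).
\]
Let $A$ be defined by $\fa[x]:=\mathfrak s[x]-a^2|x_0|^2$, and let $B$ be the projection onto $\ell^2$. By \eqref{eq:s}, $A\geq-a^2-m(0)\geq-a^2-\epsilon$ for small $\ell$. The equation $T(\omega)x=0$ reads
\[
 \phi(s)x_0+\sum_{n\geq1}g_nx_n=0,\qquad g_nx_0+(t_n+s^2)x_n=0,\quad n\geq1.
\]
By \eqref{eq:sol}, it has a non-zero solution only if $p(s^2)-\phi(s)q(s^2)=0$. By \eqref{eq:match}, this does not happen for large $|s|$.
\end{proof}

\subsection{Two terms}
With two terms, positivity of $A$ and small damping no longer suffice. The constant $1/2$ in Corollary \ref{cor:Lor} is therefore optimal within the Lorentz model.

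\begin{thm}\label{thm:two}
Let $(c_1,d_1)=(101,2)$ and $(c_2,d_2)=(92,3)$. There are a positive definite operator $A$ with resolvent of order $1/2$, an orthogonal projection $B_1$ with $\dim\ker B_1=2$, and an operator $B_2\geq0$ of rank one such that the eigenvalues of \eqref{eq:Lor} do not accumulate at the simple pole $\delta=10-i$ of $f_1$. Here $\varrho(\wh B_1)=1/2$.
\end{thm}
\begin{proof}
We have $\delta^2=99-20i$ and $f_2(\delta)=(-79+119i)/20$. Moreover, the number $\delta^2f_2'(\delta)=2\delta f_2(\delta)+(20+i)f_2(\delta)^2$ has imaginary part $-833$. Put $b:=800/119$, $a:=99-3160/119$, and
\[
 \Phi_1(\omega):=99-\omega^2,\qquad\Phi_2(\omega):=a-\omega^2-bf_2(\omega),\qquad\zeta:=-\omega^2-f_1(\omega).
\]
Then $\Phi_1(\delta)=20i$ and $\Phi_2(\delta)=-20i$. The function $1/\zeta$ is a local coordinate at $\delta$, and $\omega=\delta+\delta^2/(20\zeta)+O(\zeta^{-2})$. Hence
\[
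 \Phi_1\Phi_2=400+\frac{\gamma_0}{\zeta}+O(\zeta^{-2}),\qquad\gamma_0=-ib\,\delta^2f_2'(\delta),\qquad\re\gamma_0=-5600.
\]
Set $Q(\zeta;m_1,m_2):=(\Phi_1-m_1)(\Phi_2-m_2)-400$. For real $\tau,y_1,y_2$ we obtain
\[
 Q(\tau^{-2};\tau y_1,\tau y_2)=20i\tau(y_1-y_2)+\tau^2(y_1y_2+\gamma_0)+O(\tau^3).
\]
The equations $\tau^{-1}\im Q=0$ and $\tau^{-2}\re Q=0$ are real analytic in $(\tau,y_1,y_2)$. At $\tau=0$ they have the solution $y_1=y_2=\sqrt{5600}$, where the Jacobian with respect to $(y_1,y_2)$ is non-zero. The implicit function theorem gives real analytic solutions $y_j(\tau)$. The functions $\phi_j(s):=y_j(1/s)/s$ satisfy the assumptions of Lemma \ref{lem:string}, and by analytic continuation
\begin{equation}\label{eq:Q}
 Q(s^2;\phi_1(s),\phi_2(s))=Q(s^2;\phi_1(-s),\phi_2(-s))=0
\end{equation}
for large $|s|$.

Apply Lemma \ref{lem:string} to $\phi_1$ and $\phi_2$ with the same $\ell$. Denote the resulting functions and forms by $p_j$, $q_j$, and $\mathfrak s_j$. On two copies of $\C\oplus\ell^2$ define $A$ by
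\[
 \fa[(x,x')]:=\mathfrak s_1[x]+\mathfrak s_2[x']+99|x_0|^2+40\re(\bar x_0x_0')+a|x_0'|^2.
\]
Since $99a>400$, it follows from \eqref{eq:s} that $A$ is positive definite for small $\ell$. Let $B_1$ be the projection onto $\ell^2\oplus\ell^2$, and let $B_2$ be $b$ times the projection onto the coordinate $x_0'$. By \eqref{eq:sol}, a point $\omega$ near $\delta$ is an eigenvalue if and only if
\[
 D:=(\Phi_1q_1-p_1)(\Phi_2q_2-p_2)-400\,q_1q_2
\]
vanishes at $\zeta=s^2$. Solving \eqref{eq:match} at $s$ and $-s$ for $p_j$ and $q_j$, we find
\[
 (q_j,p_j)(s^2)=e^{\ell s}\mu_j(s)\,(1,\phi_j(s))+e^{-\ell s}\mu_j(-s)\,(1,\phi_j(-s)),
\]
where $\mu_j$ is meromorphic at infinity. Now $D$ is bilinear in $(q_1,p_1)$ and $(q_2,p_2)$, and by \eqref{eq:Q} the terms with $e^{\pm2\ell s}$ vanish. Hence $D$ is meromorphic at $s=\infty$. It is not identically zero, because the spectrum of $T$ is discrete. Its zeros therefore do not accumulate at infinity.
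\end{proof}

\section{Weyl law for absorptive photonic crystals}
We conclude with the scalar model of a periodic dispersive medium from \cite[Section 6]{ET17}, where we allow arbitrary bounded measurable coefficients. On the torus $\T^m=\R^m/\Z^m$ let
\[
 \epsilon(x,\omega):=a(x)+\sum_{j=1}^J\frac{b_j(x)}{c_j-id_j\omega-\omega^2},
\]
with $a,b_j\in L^\infty(\T^m)$, $\inf a>0$, $b_j\geq0$, and $c_j,d_j\geq0$. The Bloch frequencies with quasi-momentum $\xi\in\R^m$ are the eigenvalues of
\[
 T_\xi(\omega):=(i\nabla-\xi)^2-\omega^2\epsilon(\cdot,\omega),\qquad\dom T_\xi(\omega)=H^2(\T^m).
\]
Since $T_\xi(i)$ is positive definite, $T_\xi$ has the form \eqref{eq:T} with $A=(i\nabla-\xi)^2$ and $A_+=A+1$. For a real function $b\in L^\infty(\T^m)$, the theorem of Birman and Solomyak \cite{BS80}, combined with Dirichlet--Neumann bracketing on the unit cube, gives
\begin{equation}\label{eq:BS}
 \lim_{r\to\infty}r^{-m/2}\,n(r,\wh b)=\frac{v_m}{(2\pi)^m}\int_{\T^m}|b|^{m/2}dx,
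\end{equation}
where $v_m$ is the volume of the unit ball in $\R^m$.

\begin{thm}\label{thm:crystal}
Let $m\geq2$ and $\xi\in\R^m$. Let $\delta\in\C$ be a pole of $\omega^2\epsilon(\cdot,\omega)$ of order $k\in\{1,2\}$, and put $\beta:=\lim_{\omega\to\delta}(\omega-\delta)^k\omega^2\epsilon(\cdot,\omega)$. Then the eigenvalues of $T_\xi$ accumulate at $\delta$. For small $\eps_0$, the number of eigenvalues with $1/r<|\omega-\delta|<\eps_0$ satisfies
\[
 N_\delta(r)\sim\frac{k\,v_m}{(2\pi)^m}\,r^{km/2}\int_{\T^m}|\beta(x)|^{m/2}dx,\qquad r\to\infty.
\]
\end{thm}
\begin{proof}
Assume that $\delta\notin i\R$ or $k=2$. As noted after \eqref{eq:Lor}, $\beta$ is then a multiple of a non-negative function. By \eqref{eq:BS}, $\varrho(\wh\beta)=m/2>1/2$, and for $k=2$ we have $\varrho(\wh X_1)\leq m/2<2\varrho(\wh\beta)$. Hence Theorem \ref{thm:rat}(i) applies. If $\delta\in i\R$ and $k=1$, then $i\beta$ is real and $T_\xi$ is selfadjoint on $i\R$, so Theorem \ref{thm:rat}(iii) applies. In both cases the formula follows from \eqref{eq:Weyl} and \eqref{eq:BS}.
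\end{proof}

For example, let $m=2$ and let a single Lorentz material with constant strength $b$ and $d<2\sqrt c$ occupy a measurable set $\Omega_1$ of positive measure. Then at both poles
\[
 N_\delta(r)\sim\frac{bc\,|\Omega_1|}{4\pi\sqrt{4c-d^2}}\;r,
\]
independently of $\xi$, of $a$, and of the shape of $\Omega_1$.

In dimension one the order equals $1/2$. Theorem \ref{thm:rat}(iii) still gives the formula at simple poles that are non-degenerate or purely imaginary. We do not know whether it holds at all other poles in that dimension.

\end{document}
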